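# Event-level neutrino telescope likelihoods of optimal, exposure-independent size for global fits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Event-level likelihoods let neutrino telescope data enter global fits to new physics, but existing implementations sum over every event for every model. We show that any event list can be replaced, once and for all models, by a weighted sub-list whose size does not depend on the number of events. The sub-list reproduces the log-likelihood to within $\varepsilon$ for every spectrum within $\Lambda$ of the best fit, and keeps all other spectra disfavoured. The construction is deterministic and needs no assumption about the data or the smoothness of the detector response. We also prove that it is asymptotically optimal. For $K$ spectral components and $L=\ln(1/\varepsilon)\to\infty$, the smallest size that always suffices is asymptotic to $\frac1{K!}\big(\frac{2L}{K\ln L}\big)^K$. For $\varepsilon=K^{-\nu}$ and large $K$ it is $K^{\sqrt{2\nu}+O(1)}$. The guarantee extends to posteriors and profile likelihoods, including those with energy-dependent systematic errors.

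**Keywords:** dark matter theory, dark matter experiments, neutrino astronomy

## 1 Introduction

Dark matter captured by the Sun may annihilate into neutrinos, with a spectrum that differs from one particle model to the next. A global fit must therefore compare telescope data with a new spectrum at each of millions of parameter points.

Scott, Savage, Edsjö and the IceCube Collaboration [1] introduced a fast unbinned likelihood for this purpose. Its successor, `nulike` [2], removed the factorisation of the response into angular and spectral parts and precomputed a table of partial likelihoods. It is the form used in GAMBIT [3]. With $n$ events and $K$ spectral components, each model costs of order $nK$ operations. This cost grows with exposure, and solar searches now cover a decade of data [4].

Several methods reduce such costs. Score compression [5] preserves the Fisher information at a reference point, but does not bound the error in the likelihood elsewhere. Polynomial summaries [6] have guarantees under conditions on the data and the curvature of the likelihood. Gaussian quadrature compresses exponential-family mixture likelihoods to a size logarithmic in $n$, under tail conditions [7]. For losses obeying certain growth conditions, importance sampling gives relative error $\varepsilon$ with $K/\varepsilon^2$ terms, up to logarithms [8]. For Poisson regression with a linear rate, a relative approximation valid over the whole parameter space can require keeping a number of points proportional to $n$ [9].

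Here we use the fact that a global fit needs accurate values only for models that are not already strongly disfavoured. For that task we remove the dependence on $n$, for arbitrary data, and find the optimal dependence on $\varepsilon$. It is weaker than any power of $1/\varepsilon$.

Our tools are the row reweighting of Cohen et al. [10], Carathéodory–Tchakaloff moment matching [11], and a variant of the self-concordance argument of convex optimisation [12]. To our knowledge, the resulting size bound and the matching lower bound are new.

Section 2 specifies the input. Section 3 derives the compressed likelihood and proves its optimality. Section 4 gives examples and the consequences for global fits, and Section 5 concludes.

## 2 Neutrino telescope input

### 2.1 Data samples and response

Each event has observables $x_i$, such as its angle from the Sun, its angular error and an energy estimator. Events form a Poisson process with intensity

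$$b(x)+\sum_{k=1}^K s_kS_k(x),\qquad s_k\ge0 .\tag{2.1}$$

Here $b>0$ is the background and $S_k\ge0$ is the response to the $k$th spectral component. The components may be nodes of an energy grid, or annihilation channels at a fixed mass. A theory enters only through the map from its parameters $\psi$ to $s(\psi)$. Independent event selections are simply concatenated.

### 2.2 Data format

We need only the table and the acceptances

$$v_{ik}=S_k(x_i)/b(x_i)\ge0,\qquad a_k=\int S_k(x)\,\mathrm dx>0 .\tag{2.2}$$

The table is the ratio of the signal and background partial likelihoods of Ref. [2], once the energy integral is discretised. We write $v_i$ for its rows and $r\le K$ for its rank.

## 3 Likelihood functions

### 3.1 General unbinned likelihood

Relative to background alone, the log-likelihood is

$$\ell(s)=\sum_{i=1}^n\ln(1+v_i\cdot s)-a\cdot s .\tag{3.1}$$

It is concave and attains its maximum over $s\ge0$ at some $\hat s$. Define

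$$\delta=s-\hat s,\qquad w_i=\frac{v_i}{1+v_i\cdot\hat s},\qquad u_i=w_i\cdot\delta,\qquad h(u)=u-\ln(1+u).$$

Since $1+u_i=(1+v_i\cdot s)/(1+v_i\cdot\hat s)>0$, we have

$$D(s)\equiv\ell(\hat s)-\ell(s)=\gamma\cdot\delta+\sum_ih(u_i),\qquad \gamma=a-\sum_iw_i .\tag{3.2}$$

Both terms are non-negative. For the first, this is the optimality condition at $\hat s$, because $\gamma=-\nabla\ell(\hat s)$.

A *catalogue* is a set of weights $\omega_i\ge0$, and its size $m$ is the number of non-zero weights. Its log-likelihood is

$$\tilde\ell(s)=\sum_i\omega_i\ln(1+v_i\cdot s)-\tilde a\cdot s,\qquad \tilde a=a+\sum_i(\omega_i-1)w_i .\tag{3.3}$$

This has the same form as Eq. (3.1) and costs $O(mK)$ operations. The choice of $\tilde a$ gives

$$\tilde D(s)\equiv\tilde\ell(\hat s)-\tilde\ell(s)=\gamma\cdot\delta+\sum_i\omega_ih(u_i).\tag{3.4}$$

Thus $\tilde D$ is convex and non-negative, and $\hat s$ remains a best fit.

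For $0<\varepsilon\le1\le\Lambda$, we call a catalogue *$(\varepsilon,\Lambda)$-faithful* if

$$|\tilde D(s)-D(s)|\le\varepsilon\quad\text{for every }s\ge0\text{ with }D(s)\le\Lambda .\tag{3.5}$$

A faithful catalogue cannot revive a disfavoured model. If $D(s)>\Lambda$, there is a point $s'=\hat s+t\delta$ with $0<t<1$ and $D(s')=\Lambda$. Convexity then gives $\tilde D(s)\ge\tilde D(s')/t\ge\Lambda-\varepsilon$. Hence

$$\big|\min(\tilde D,\Lambda)-\min(D,\Lambda)\big|\le\varepsilon\quad\text{for all }s\ge0 .\tag{3.6}$$

### 3.2 Influential events

A single very signal-like event can make $u_i$ large inside the allowed region, so that no Taylor expansion of $h(u_i)$ converges. We now show that few events can do this.

Fix $\tau>0$. There are numbers $c_i\in[0,1]$, and a set $I$ of at most $r/\tau$ events, such that $c_i=1$ for $i\notin I$ and

$$c_iu_i^2\le U^2\equiv\tau\sum_jc_ju_j^2\qquad\text{for all }i\text{ and }\delta .\tag{3.7}$$

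This is the reweighting lemma of Ref. [10]. We give a short proof, which also shows how to compute $I$.

For $\lambda>0$, put $G=\lambda\mathbb 1+\sum_ie^{y_i}w_iw_i^T$ and minimise $\ln\det G-\tau\sum_iy_i$ over $y_i\le0$. The objective is convex by the Cauchy–Binet formula. It has a minimum because $\ln\det G\ge K\ln\lambda$. At the minimum, with $c_i=e^{y_i}$,

$$c_i\,w_i^TG^{-1}w_i\le\tau,$$

with equality whenever $c_i<1$. The left-hand sides sum to at most $r$, so $I=\{i:c_i<1\}$ has at most $r/\tau$ members. The Cauchy–Schwarz inequality gives $c_iu_i^2\le\tau\,\delta^TG\delta$. Letting $\lambda\to0$ along a sequence on which $I$ is constant and $c$ converges proves Eq. (3.7).

The next step is to bound $U$ using the likelihood itself. We use three properties of $h$:

- $h(u)\ge h(|u|)$ for $u>-1$;
- $h$ increases on $[0,\infty)$;
- $h(u)/u^2=\int_0^1t(1+tu)^{-1}\mathrm dt$ decreases.

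Since $\sqrt{c_i}|u_i|\le U$, they imply

$$D\ \ge\ \sum_ih(|u_i|)\ \ge\ \sum_ih(\sqrt{c_i}|u_i|)\ \ge\ \frac{h(U)}{U^2}\sum_ic_iu_i^2\ =\ \frac{h(U)}\tau .\tag{3.8}$$

(For $U=0$ the conclusion is trivial.)

Choose $U_0<1$ with $h(U_0)\ge\tau\Lambda$. Then every spectrum with $D\le\Lambda$ has $U\le U_0$. Writing $B$ for the events outside $I$,

$$|u_i|\le U_0\quad(i\in B),\qquad\sum_{i\in B}u_i^2\le U_0^2/\tau .\tag{3.9}$$

Neither bound involves $n$ or the conditioning of the table.

In practice one may keep $\lambda$ finite and use $U^2=\tau\,\delta^TG\delta$. This only adds $\lambda|\delta|^2/2$ to the left of Eq. (3.8), because $h(U)/U^2\le1/2$.

### 3.3 Remaining events

We keep every event in $I$ with weight one. For the events in $B$, fix an order $p\ge2$ and require

$$\sum_{i\in B}\omega_i(w_i\cdot\delta)^j=\sum_{i\in B}(w_i\cdot\delta)^j\qquad\text{for all }\delta\text{ and }2\le j\le p .\tag{3.10}$$

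The $w_i$ span $r$ dimensions, so this amounts to $d=\binom{r+p}{p}-r-1$ linear equations for the weights.

Start from the solution $\omega_i=1$. While more than $d$ weights are positive, the corresponding columns of the linear system are dependent. Move along a dependency until a weight first reaches zero. This is Carathéodory's reduction [11], and it ends with at most $d$ positive weights.

Now write

$$h(u)=\sum_{j=2}^p\frac{(-u)^j}j+R_p(u),\qquad R_p(u)=(-1)^{p-1}\int_0^u\frac{t^p}{1+t}\,\mathrm dt .$$

For $|u|\le U_0$ we have $|R_p(u)|\le u^2U_0^{p-1}/[(p+1)(1-U_0)]$. The polynomial part cancels by Eq. (3.10), leaving

$$\tilde D-D=\sum_{i\in B}\omega_iR_p(u_i)-\sum_{i\in B}R_p(u_i).\tag{3.11}$$

By Eq. (3.9) and the $j=2$ case of Eq. (3.10), each sum has modulus at most $U_0^{p+1}/[(p+1)\tau(1-U_0)]$. For odd $p$, both sums are non-negative.

### 3.4 Total likelihood function

Collecting these steps gives our first result.

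**Theorem 1.** *For any input (2.2), any $\tau>0$ and any integer $p\ge2$, there is a catalogue of size*

$$m\le\binom{r+p}{p}-r-1+\frac r\tau\tag{3.12}$$

*with the following property. For every $U_0<1$ and every $s\ge0$ with $D(s)\le h(U_0)/\tau$,*

$$|\tilde D(s)-D(s)|\le\frac{2\,U_0^{p+1}}{(p+1)\,\tau\,(1-U_0)} .\tag{3.13}$$

*The factor 2 can be omitted for odd $p$. In particular, for every $p\ge2$ there is an $(\varepsilon,\Lambda)$-faithful catalogue with*

$$m\le\binom{r+p}{p}+3r\Lambda\max\Big\{4,\ (4\Lambda/\varepsilon)^{2/(p-1)}\Big\}.\tag{3.14}$$

To obtain Eq. (3.14), take $U_0=\min\{1/2,(\varepsilon/4\Lambda)^{1/(p-1)}\}$ and $\tau=U_0^2/3\Lambda$. Then $h(U_0)\ge U_0^2/2-U_0^3/3\ge\tau\Lambda$. The right side of Eq. (3.13) is at most $12\Lambda U_0^{p-1}/(p+1)\le\varepsilon$.

Building the catalogue takes two convex optimisations and at most $n$ elimination steps. It is done once, without reference to any theory.

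### 3.5 Finely sampled spectra

A fine energy grid makes $K$ large, while limited energy resolution makes neighbouring columns of the table nearly dependent. In that case an approximate rank can replace $r$.

Suppose $w_i=w_i'+e_i$, with the $w_i'$ spanning $r$ dimensions. Let $\Delta$ bound $\|\delta\|_1$ on the region $D\le\Lambda$, and put

$$\mu=\Delta\Big(\sum_i\|e_i\|_\infty^2\Big)^{1/2},\qquad\Lambda'=\tfrac12\big(\sqrt{2\Lambda}+\mu\big)^2 .$$

Construct the weights from the $w_i'$, and also preserve $\sum_{i\in B}\omega_i\|e_i\|_\infty^2$. This costs one more event. Use these weights with the true rows in Eq. (3.3).

Write $u_i=u_i'+d_i$, where $u_i'=w_i'\cdot\delta$. When $D\le\Lambda$, both $\sum_id_i^2$ and $\sum_{B}\omega_id_i^2$ are at most $\mu^2$.

The function $\sqrt{2h}$ is 1-Lipschitz on $[0,\infty)$, since $2h(t)\ge t^2/(1+t)\ge h'(t)^2$. The triangle inequality therefore gives $\sum_ih(|u_i'|)\le\Lambda'$. Consequently Eq. (3.9) holds for the $u_i'$ if $h(U_0)\ge\tau\Lambda'$.

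Provided $U_0+\mu<1$, each $i\in B$ satisfies

$$|h(u_i)-h(u_i')|\le\frac{|d_i|\,(|u_i'|+|d_i|)}{1-U_0-\mu}.$$

We sum this over $B$ with each of the two sets of weights and apply Cauchy–Schwarz. The error bound (3.13) then increases by at most

$$\frac{2\mu\,(U_0/\sqrt\tau+\mu)}{1-U_0-\mu}.\tag{3.15}$$

The size of the catalogue no longer depends on $K$.

### 3.6 Smallest possible catalogue

We now construct a list from which no event can be removed. Fix an integer $q\ge1$ and set

$$M=\binom{K+q}{q}-1,\quad N=q+1,\quad\kappa=\min(q,K+1),\quad\rho=\frac1{50\sqrt M}.$$

Take one event for each of the $M$ non-negative integer vectors $\alpha$ with $1\le\sum_k\alpha_k\le q$. Let $v_\alpha=\alpha/q$ and $a=\sum_\alpha v_\alpha$. This describes $M$ bins, each with one expected background event and one observed event.

Here $\hat s=0$ and $D(s)=\sum_\alpha h(v_\alpha\cdot s)$. On the cube $[0,\rho]^K$ we have $D\le M\rho^2/2<1$, so the cube lies in the allowed region.

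Let $\xi_\alpha$ be any real numbers and $g$ any affine function. Define

$$f(s)=g(s)+\sum_\alpha\xi_\alpha h(v_\alpha\cdot s),\qquad\eta=\max_{[0,\rho]^K}|f|,\qquad X=\max_\alpha|\xi_\alpha| .$$

We claim that

$$X\le2\,\big(4\times10^6\,\kappa\sqrt M\big)^N\eta .\tag{3.16}$$

The proof recovers the moments of $\xi$ from $f$, and then recovers $\xi$ from its moments.

*Moments along a ray.* For $z\in[0,1]^K$, let $F_j(z)=\sum_\alpha\xi_\alpha(v_\alpha\cdot z)^j$, so that $|F_j(z)|\le MX$. For $t\in[0,1]$,

$$f(t\rho z)=g(t\rho z)+\sum_{j\ge2}\frac{(-t\rho)^j}{j}F_j(z).$$

Truncating at degree $4N$ gives a polynomial in $t$ that is bounded on $[0,1]$ by

$$E=\eta+MX\rho^{4N+1}.$$

V. A. Markov's inequality [13] implies that a polynomial of degree at most $Q$, bounded by $E$ on $[0,1]$, has each coefficient bounded in modulus by $E$ times that of the Chebyshev polynomial $T_Q(2t-1)$. The moduli of the latter coefficients sum to $T_Q(3)\le6^Q$. Thus

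$$|F_j(z)|\le A\equiv N\rho^{-N}6^{4N}E\qquad(2\le j\le N).\tag{3.17}$$

*Mixed moments.* The polarisation identity reads

$$y_1\cdots y_j=\frac1{j!}\sum_{J\subseteq\{1,\dots,j\}}(-1)^{j-|J|}\Big(\sum_{l\in J}y_l\Big)^j .$$

For $z_1,\dots,z_j\in[0,1]^K$, each partial sum of the $z_l$ lies in $[0,j]^K$. Since $F_j$ is homogeneous,

$$\Big|\sum_\alpha\xi_\alpha\prod_{l=1}^j(v_\alpha\cdot z_l)\Big|\le\frac{(2j)^j}{j!}A\le(2e)^NA\qquad(2\le j\le N).\tag{3.18}$$

*Isolating one event.* Choose $\beta$ with $|\xi_\beta|=X$, and an index $l\ge1$ with $\beta_l\ge1$. Put $\beta_0=q-\sum_{k\ge1}\beta_k$ and $y_0=1-\sum_{k\ge1}y_k$. Consider

$$P(y)=\frac{qy_l}{\beta_l}\prod_{k=0}^K\binom{qy_k}{\beta_k}=\frac{q^{q+1}}{\beta_l\prod_k\beta_k!}\;y_l\prod_{k=0}^K\prod_{i=0}^{\beta_k-1}\Big(y_k-\frac iq\Big).$$

We have $P(v_\beta)=1$. For $\alpha\ne\beta$, some $k\in\{0,\dots,K\}$ has $\alpha_k<\beta_k$, so $P(v_\alpha)=0$. Hence $\xi_\beta=\sum_\alpha\xi_\alpha P(v_\alpha)$.

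Each of the $N$ linear factors of $P$ has the form $c\pm y\cdot z$, with $|c|\le1$ and $z\in[0,1]^K$. At least two have $c=0$. Expanding the product therefore gives at most $2^{q-1}$ terms, each covered by Eq. (3.18).

The prefactor is at most $q(e\kappa)^q$, because $q^q/\prod_k\beta_k!$ is bounded by both $q^q$ and $e^q(K+1)^q$. Using $qN\le2^{q+1}$ and $8e^2<60$, we obtain

$$X\le q(e\kappa)^q\,2^{q-1}(2e)^NA\le\big(60\cdot6^4\kappa/\rho\big)^NE\le\big(4\times10^6\kappa\sqrt M\big)^NE .$$

The second term of $E$ contributes $XM\rho\,(0.64\,\kappa M^{-3/2})^N$ to the right-hand side. This is at most $X/50$, because $\kappa\le q\le M$ and $N\ge2$. Moving it to the left proves Eq. (3.16).

**Theorem 2.** *Let $\Lambda\ge1$ and $\varepsilon\le(10^7\kappa\sqrt M)^{-(q+1)}$.*

*(a) Every $(\varepsilon,\Lambda)$-faithful catalogue for the list above contains all $M$ events. This remains true if negative weights and an arbitrary affine correction are allowed.*

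*(b) Any fixed-length encoding, in any format, that determines $D$ to within $\varepsilon$ on $\{D\le\Lambda\}$ for all inputs with $K$ columns and at most $2M$ events needs at least $M$ bits.*

Under this condition on $\varepsilon$, Eq. (3.16) gives $X\le0.32\,\eta/\varepsilon$. For (a), take $\xi_\alpha=\omega_\alpha-1$. Faithfulness gives $\eta\le\varepsilon$, so every $\omega_\alpha\ge0.68$.

For (b), let each event occur either once or twice, with $a$ equal to the sum of all rows. This gives $2^M$ inputs, each with $\hat s=0$ and $D<1$ on the cube. If two shared an encoding, the difference of their functions $D$ would have $\eta\le2\varepsilon$ and $X=1$. That contradicts $X\le0.64$.

Theorems 1 and 2 match. Let $m^*(K,\varepsilon,\Lambda)$ be the least $m$ such that every input with $K$ columns has a faithful catalogue of size at most $m$.

**Theorem 3.** *Fix $\Lambda\ge1$.*

*(a) For fixed $K$ and $L=\ln(1/\varepsilon)\to\infty$,*

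$$m^*=\frac{1+o(1)}{K!}\left(\frac{2L}{K\ln L}\right)^K .\tag{3.19}$$

*(b) For fixed $\nu>1$, $\varepsilon=K^{-\nu}$ and all sufficiently large $K$,*

$$K^{\sqrt{2\nu}-3/2}\le m^*\le C_{\nu,\Lambda}\,K^{\sqrt{2\nu}+2}.\tag{3.20}$$

For (a), put $q_0=2L/(K\ln L)$ and fix $\theta\in(0,1)$. In Eq. (3.14) take $p=1+\lceil(1+\theta)q_0\rceil$. The first term is asymptotic to $[(1+\theta)q_0]^K/K!$. The second is $O(L^{K/(1+\theta)})=o(q_0^K)$.

In Theorem 2 take $q=\lfloor(1-\theta)q_0\rfloor$. Then

$$(q+1)\ln\big(10^7\kappa\sqrt M\big)\le(q+1)\Big(\tfrac K2\ln L+O(1)\Big)=(1-\theta+o(1))L .$$

The theorem therefore applies for large $L$, and $m^*\ge M\sim[(1-\theta)q_0]^K/K!$. Letting $\theta\to0$ proves Eq. (3.19).

For the upper bound in (b), take $p=1+\lceil\sqrt{2\nu}\rceil$ in Eq. (3.14). For the lower bound, take the largest $q$ with $q(q+1)/2<\nu$, which satisfies $q>\sqrt{2\nu}-3/2$. Here $M\sim K^q/q!$, so the threshold in Theorem 2 is of order $K^{-q(q+1)/2}$. This exceeds $\varepsilon$ for large $K$.

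## 4 Example catalogues and global fits

### 4.1 Guaranteed sizes

The table evaluates Eqs. (3.12) and (3.13). Its entries are upper bounds for every event list of the stated rank, however long.

| rank $r$ | order $p$ | $\tau$ | events kept | $\Lambda$ | $U_0$ | error in $\ln\mathcal L$ |
|---|---|---|---|---|---|---|
| 5 | 5 | $10^{-2}$ | 746 | 6 | 0.39 | 0.097 |
| 10 | 5 | $10^{-3}$ | 12 992 | 6 | 0.114 | $4.2\times10^{-4}$ |
| 10 | 5 | $10^{-3}$ | 12 992 | 25 | 0.241 | 0.044 |
| 20 | 3 | $10^{-3}$ | 21 750 | 6 | 0.114 | 0.048 |

The second and third rows describe the same catalogue. For a list of $10^6$ events, the four rows shorten the sum by factors of at least 1300, 76, 76 and 45.

Keeping the influential events is essential. Suppose one component is constrained by a single event, with $v=a=1$, so that $D=s-\ln(1+s)$. At $s=8$ this is $5.8$. The Gaussian approximation gives $32$, and the Taylor series diverges. The catalogue retains this event and treats it exactly.

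### 4.2 Global fits with energy-dependent systematics

Refs. [1, 2] apply one systematic error at all energies, and only in the number likelihood. The catalogue is valid for all non-negative spectra, so one may instead set $s_k=\zeta_k\Phi_k(\psi)$. Here $\Phi_k$ is the predicted flux, and the efficiency factors $\zeta_k\ge0$ may have any joint distribution. No new catalogue is needed when that distribution changes. Uncertain non-negative background components can be included as extra columns.

For a Bayesian fit, let $\pi$ be the normalised product of the prior and all other likelihoods, and let $Z=\int e^{-D}\,\mathrm d\pi$. Equation (3.5) covers the region $D\le\Lambda$. Outside it, both $e^{-D}$ and $e^{-\tilde D}$ are at most $e^{\varepsilon-\Lambda}$. Therefore

$$\frac1Z\int\big|e^{-\tilde D}-e^{-D}\big|\,\mathrm d\pi\le e^\varepsilon-1+\frac{e^{\varepsilon-\Lambda}}Z .\tag{4.1}$$

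The left side bounds both the relative error in the evidence and the total variation distance between the two posteriors.

For a frequentist fit, let $C\ge0$ collect the other negative log-likelihoods, measured from their joint minimum. Let $V$ and $\tilde V$ be the infima of $D+C$ and $\tilde D+C$ over any set of parameters. Since $\min(D+C,\Lambda)=\min(\min(D,\Lambda)+C,\Lambda)$, Eq. (3.6) gives

$$\big|\min(\tilde V,\Lambda)-\min(V,\Lambda)\big|\le\varepsilon .\tag{4.2}$$

Thus every profile likelihood is preserved down to depth $\Lambda$. This depth is measured from the best non-negative spectrum, so $\Lambda$ must also cover any misfit of the theory itself.

## 5 Conclusions

The event-level likelihood of a neutrino telescope can be evaluated at a cost per model that is independent of exposure, with a guaranteed error for all spectra at once. One keeps a bounded number of influential events and replaces the rest by a weighted subset with the same low-order moments. The size needed grows more slowly than any power of $1/\varepsilon$. We have determined its exact leading behaviour at fixed $K$, and its exponent to within an additive constant at large $K$.

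Optimality here refers to catalogue size in the worst case over non-negative responses, so a particular detector may allow smaller catalogues. The results are analytic and assume exact arithmetic; we have not applied them to data. They reproduce the full likelihood, and leave open the calibration of confidence levels and the count-based $p$-value of Ref. [1]. They apply equally to any Poisson search whose intensity has the form (2.1).
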